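\documentclass[nofootinbib,aps,onecolumn,letterpaper,prd]{revtex4-2}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bj}{\mathbf{j}}
\begin{document}

\title{{\sf Self-adjoint Hamiltonian constraint operator and its physical states\\ in loop quantum gravity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vertex-creating Lorentzian Hamiltonian constraint operator is constructed for vacuum loop quantum gravity, and its constraint equation is solved on arbitrary graphs. It is obtained from the operator of Yang and Ma by smoothing the inverse volume and attaching small Wilson loops which record the order of its actions. The loops also remove an anomaly which the symmetrized operator can otherwise have on graphs with double edges. The new operator is essentially self-adjoint for every lapse, and the unitary groups it generates commute. At a non-degenerate vertex its spectrum is purely absolutely continuous. Group averaging converges on all spin network states. It gives the physical states and their inner product in closed form, in terms of one positive function of the fluxes, which is the unique solution of an algebraic equation.
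\end{abstract}

\maketitle

In a canonical quantization of general relativity the dynamics resides in the constraints, and no probability can be computed until their solutions carry an inner product. Loop quantum gravity (LQG) \cite{reviews} provides one for the Gauss and diffeomorphism constraints by group averaging \cite{ALMMT}. To treat the Hamiltonian constraint in the same way, one needs self-adjoint operators, a group generated by them, and a convergent average. Thiemann constructed the first Lorentzian constraint operator \cite{QSD} and found the kernel of its non-symmetric version, with the inner product inherited from the diffeomorphism invariant states \cite{QSD2}. For a symmetric version with specially marked arcs, he proved that the Euclidean part has self-adjoint extensions and outlined a method for the Lorentzian case \cite{QSD2}. The master constraint leads to a physical Hilbert space by an abstract spectral decomposition \cite{master}. Lewandowski and Sahlmann introduced a Hilbert space of partially diffeomorphism invariant states on which the smeared constraints act, and described the solutions assuming essential self-adjointness \cite{LS} (see also \cite{ALM}). Yang and Ma proposed a symmetric operator on a similar space, ${\cal H}_{\rm np4}$, which creates new vertices as spin foam models do \cite{YM}. Essential self-adjointness was later proved for a related operator of density weight two, on the sector generated by one bivalent vertex \cite{ZLM}. More recently, alternating series solving a symmetric Euclidean constraint were written down, with their inner product left open \cite{Guedes}. In this paper we modify the operator of \cite{YM} so that, in the Lorentzian theory and for all graphs and spins, it has the following properties: (i) it is diffeomorphism covariant, creates new vertices, and vanishes at co-planar vertices because the volume does; (ii) it is essentially self-adjoint for every real lapse, and the resulting unitary groups commute; (iii) at each vertex its spectrum is purely absolutely continuous off the kernel of the inverse volume; (iv) its group average converges, in the Abel sense, to an explicit positive form whose null space is exactly the span of the ranges of the constraints. Our main tools come from free probability. The constraint will take the Fock space form of an operator-valued semicircular element \cite{Speicher}, whose resolvent obeys a quadratic equation \cite{HRS}. For finite Hermitian matrix coefficients such elements have been studied through operator scaling \cite{MaiSpeicher}, and Kargin showed that a symmetric scaling determines the spectral density at zero \cite{Kargin}. Our coefficients are unbounded and not Hermitian, so we prove what we need directly.

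The phase space consists of an $SU(2)$ connection $A^i_a$ and a densitized triad $\tilde E^a_i$ on a connected oriented 3-manifold $\Sigma$. With $\kappa=8\pi G$, $\ell_{\rm p}^2=\hbar\kappa$ and Barbero-Immirzi parameter $\beta>0$, the constraint is
\begin{equation}
H(N)=\frac1{2\kappa}\int_\Sigma d^3x\,N\frac{\tilde E^a_i\tilde E^b_j}{\sqrt{\det q}}
\left(\epsilon_{ijk}F^k_{ab}-2(1+\beta^2)K^i_{[a}K^j_{b]}\right).
\end{equation}
Graphs and diffeomorphisms are semianalytic, and diffeomorphisms preserve the orientation. By an edge at a vertex $v$ we mean an outgoing half-edge $e$, with self-adjoint right-invariant vector fields $J^i_e$. We use the volume operator of \cite{ALvol} and a Casimir operator commuting with it,
\begin{equation}
V=v_0|Q|^{1/2},\qquad Q=\sum_{e,e',e''}{\rm sgn}\det(\dot e,\dot e',\dot e'')\;\epsilon_{ijk}J^i_eJ^j_{e'}J^k_{e''},
\qquad \Delta=2+\sum_eJ_e^2,
\end{equation}
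where $v_0\propto(\beta\ell_{\rm p}^2)^{3/2}$. Fix $\lambda>0$ and a smooth even function $0\le\theta\le1$ with $\theta(x)=0$ for $|x|\le1$ and $\theta(x)=1$ for $|x|\ge2$. We define the inverse square root of the volume by
\begin{equation}\label{W}
W:=\theta(x)\,V^{-1/2},\qquad x:=\frac{Q\ln\Delta}{\lambda\,\Delta^{3/2}} .
\end{equation}
The operator of \cite{YM} is the limit $\lambda\to0$. We keep $\lambda$ finite, but it may be arbitrarily small. At fixed non-degenerate fluxes $\theta(x)\to1$ as $\hbar\to0$, so \eqref{W} quantizes the same classical function. On gauge invariant states over a graph $\gamma$, both $Q$ and $W$ vanish unless $v$ belongs to the set $V_{\rm np4}(\gamma)$ of non-planar vertices of valence at least four.

For an ordered pair $p=(e,e')$ of edges at $v$ with independent tangents, let $\alpha_p$ be the loop which leaves along $e$, follows a small arc $a_p$, and returns along $e'$. We take the arcs from the standard prescription \cite{QSD,YM}. Thus $a_p$ meets the graph only at its two feet, transversally. It is determined by the graph near $v$, and the diffeomorphism class of the enlarged graph is covariant and independent of the size of the arc. The point splitting of \cite{YM} writes the Euclidean and Lorentzian terms at $v$ as $\sum_pWO_pW$ and $\sum_{p,p'}WO_{pp'}W$. Absorbing orientation signs,
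\begin{align}
O_p&=c_E\,\epsilon_{ijk}\tr_1(h_{\alpha_p}\tau_i)J^j_eJ^k_{e'},\qquad c_E=-\frac{(\beta\ell_{\rm p}^2)^2}{2\kappa},\label{OE}\\
O_{pp'}&=2(1+\beta^2)c_E\sum_{(e,e')}K^{[j}_{e,p}K^{k]}_{e',p'}J^j_eJ^k_{e'},\qquad
K^i_{e,p}=-\frac{2}{\hbar\beta^3\ell_{\rm p}^2}\tr\Big(\tau_ih_{s_e}\big[h_{s_e}^{-1},[WO_pW,V]\big]\Big).\label{OL}
\end{align}
Here $s_e$ is an initial segment of $e$, and each new segment or arc lies closer to $v$ than the previous ones. Of the possible representations for the loop \cite{GaulRovelli} we have chosen spin one, for a reason that will appear in \eqref{Lp}. The segments carry spin $\frac12$. Apart from $c_E\neq0$, the constants play no role in (i)--(iv).

Let ${\cal H}_\gamma$ be spanned by the gauge invariant spin networks with nonzero spin on every edge of $\gamma$. Let $\Iso(\gamma,\gamma')$ be the finite set of bijections of oriented edges induced by diffeomorphisms which map $\gamma$ to $\gamma'$ and fix $V_{\rm np4}(\gamma)$ pointwise. The average $\eta$ over these diffeomorphisms, normalized as in \cite{ZLM}, has the inner product
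\begin{equation}\label{ip}
\langle\eta f|\eta f'\rangle=\sum_{\varphi\in\Iso(\gamma,\gamma')}\langle \varphi\cdot f|f'\rangle,\qquad f\in{\cal H}_\gamma,\quad f'\in{\cal H}_{\gamma'} .
\end{equation}
Our domain ${\cal D}$ is the finite span of averaged spin networks, and ${\cal H}_{\rm np4}$ is its completion. A covariant regulated constraint $\hat H_v^\delta$ defines a regulator independent operator by $A_v\eta f:=\eta(\hat H^\delta_vf)$. Its adjoint $A_v^\dagger$ is the usual non-symmetric constraint obtained by dual action. The symmetric constraint is
\begin{equation}\label{H}
\hat H(N)=\frac12\sum_vN(v)H_v,\qquad H_v:=A_v+A_v^\dagger .
\end{equation}

Since the new vertices are co-planar, $[A_v,A_w]=0$. This is not enough to make \eqref{H} anomaly-free, because an arc created at $v$ may be removed at $w$.\footnote{Anomalies of symmetrized constraints were discussed on a different space of states in \cite{LM}.} Here is an example for the operator of \cite{YM}. Take a graph without symmetries or trivalent vertices, containing two four-valent vertices $v,w$ with tetrahedral tangents. Let them be joined by exactly two edges $e,e'$, which bound a flat lens meeting nothing else, and let the other edges at $v,w$ have spin $\frac12$. Let $\psi$ and $\psi'$ have spins $(j,j')=(1,1)$ and $(\frac32,\frac32)$ on $(e,e')$, coupled in both states to $k=0$ at $v$ and $k=1$ at $w$. On these two-dimensional intertwiner spaces $V$ is a nonzero multiple of the identity. Use loops of spin $\frac12$ on this pair, which preserves the valence as \cite{YM} requires. With the Pauli matrices $\vec\sigma$,
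\[
(\vec\sigma\cdot J_{e'})(\vec\sigma\cdot J_e)=J_e\cdot J_{e'}+i\vec\sigma\cdot(J_{e'}\times J_e),
\]
and $\vec\sigma\cdot J$ has the eigenvalues $j$ and $-j-1$, with a sign reversal on the returning segment. So the parts of the Euclidean term which raise or lower both spins are proportional to
\begin{equation}
(\tr h_\alpha)_{++}\,(jj'+J_e\cdot J_{e'}),\qquad (\tr h_\alpha)_{--}\,\big((j+1)(j'+1)+J_e\cdot J_{e'}\big).
\end{equation}
The matrix element of $\tr h_\alpha$ between the two spin assignments is a $6j$ symbol proportional to $\sqrt{(4+k)(3-k)}\ne0$. At spins $(1,1)$ the first bracket equals $-1$ for $k=0$ and $0$ for $k=1$. At spins $(\frac32,\frac32)$ the second equals $\frac72$ for $k=1$. The arc can be slid across the lens from $v$ to $w$. Hence in
\begin{equation}
\langle\psi'|[H_v,H_w]\psi\rangle=\langle A_v\psi'|A_w\psi\rangle-\langle A_w\psi'|A_v\psi\rangle
\end{equation}
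the Euclidean part of the first term vanishes and that of the second does not. The Lorentzian term enters with the relative factor $1+\beta^{-2}$, so it can cancel the result for at most two values of $\beta$. As the graph has no symmetries, the full diffeomorphism average of $\psi'$ does not annihilate the commutator either.

We therefore let each action leave a record. The idea of making the added structure recognizable goes back to \cite{QSD2}. A \emph{mark} on an edge $e$ at $v$ is a small closed edge meeting $e$ in one point, its foot. One of its ends is tangent to $e$ and points away from $v$, and the other is transversal. All marks are copies of one model curve placed in a thin tube around $e$, so they are unique up to diffeomorphisms supported in the tube. The block of $p=(e,e')$ consists, in the order of decreasing distance from $v$, of a mark on every edge at $v$, the arc $a_p$, and one more mark on $e$. A \emph{layer} of shape $\sigma=p$ is this block. A layer of shape $\sigma=pp'$ is the block of $p'$, then the block of $p$, then a mark on every edge. Write $\gamma\sigma$ for $\gamma$ with a layer inserted next to $v$. All new vertices are co-planar.

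Let $m_\sigma$ be the product over the marks of the function $\frac35\chi_3-\frac45\chi_{3/2}$ of their holonomies, where $\chi_j$ is the spin $j$ character. This function has zero mean and unit norm, and equals one at the identity. Thus $m_\sigma\to1$ on smooth connections as the layer shrinks, and the classical expression being regulated is unchanged. Our operator is \eqref{H} with
\begin{equation}\label{new}
\hat H^\delta_vf:=\sum_\sigma{\sf P}_{\gamma\sigma}\,m_\sigma\,WO_\sigma Wf,\qquad f\in{\cal H}_\gamma,
\end{equation}
where ${\sf P}_{\gamma\sigma}$ projects onto ${\cal H}_{\gamma\sigma}$. The projector discards terms in which a piece of an edge disappears. It is inactive when all spins at $v$ exceed $3$, and it replaces the state dependent choice of loop spin in \cite{YM}. Property (i) holds by construction.

We next determine how the layers organize ${\cal H}_{\rm np4}$. Adapting the sources of \cite{QSD2}, call a graph a \emph{root} if it is not diffeomorphic to any $\gamma\sigma$. By induction on the number of edges, every graph is equivalent to some $\gamma\omega$, where $\gamma$ is a root and $\omega$ assigns a finite word $\omega_v$ of shapes to each $v\in V_{\rm np4}(\gamma)$. We claim that restriction to the root is a bijection
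\begin{equation}\label{iso}
\Iso(\gamma\omega,\gamma'\omega')\;\longrightarrow\;\{\varphi\in\Iso(\gamma,\gamma'):\varphi(\omega)=\omega'\}.
\end{equation}
To see this, follow each edge outwards from $v$, passing straight through the feet of marks and arcs, and call the resulting curve a ray. The innermost layer has shape $pp'$ exactly when every ray begins with a mark. Within a block, $e'$ is the only ray which begins with the foot of an arc, and that arc ends on $e$. So the layers at $v$, with all their oriented edges, can be read off one by one from the inside. Moreover, layers at different vertices are disjoint. Indeed, the portion of a ray occupied by layers ends at a mark, and all its marks point away from its vertex. Two overlapping portions would lie on one curve traversed from opposite ends, and some mark would point both ways.

Now let a diffeomorphism $\varphi$ fixing $V_{\rm np4}(\gamma)$ map $\gamma\omega$ to $\gamma'\omega'$. It matches the layers at $v$ from the inside. If $\omega'_v$ were longer than $\omega_v$, its first unmatched layer would be disjoint from the images of all layers of $\omega$. It would then be an innermost layer of $\varphi(\gamma)$, which is impossible for a root. The same applies to $\varphi^{-1}$. Hence $\varphi(\gamma)=\gamma'$ and $\varphi(\omega)=\omega'$, and the action of $\varphi$ on the layers is fixed by its action on $\gamma$. So \eqref{iso} is well defined and injective. It is surjective because arcs and marks are assigned covariantly.

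By \eqref{ip} and \eqref{iso}, ${\cal H}_{\rm np4}$ is an orthogonal sum over classes of roots. Up to a constant in the norm, the summand of $\gamma$ is the $\Iso(\gamma,\gamma)$-invariant part of
\begin{equation}\label{tensor}
\bigoplus_\omega{\cal H}_{\gamma\omega}=\bigoplus_{\text{spins on }\gamma}{\cal I}_{\rm rest}\otimes\bigotimes_{v\in V_{\rm np4}(\gamma)}{\cal F}_{\bj(v)} .
\end{equation}
Here $\bj(v)$ lists the spins of $\gamma$ at $v$, and ${\cal I}_{\rm rest}$ contains the intertwiners at the remaining vertices. To describe ${\cal F}_\bj$, let $\nu$ run over an orthonormal basis of layers labelled by spins and intertwiners, and let $\bj_\nu$ be the spins on the inner side of $\nu$. Then ${\cal F}_\bj$ is spanned by the vectors $|\nu_1\cdots\nu_n;\xi\rangle$ of level $n\geq0$. The outer spins of $\nu_1$ are $\bj$, consecutive spins match, and $\xi$ is an intertwiner for the innermost spins. If the edges are cut just outside the new layer, \eqref{new} acts only on the inner part and commutes with gauge transformations at the cuts. Therefore $A_v$ acts on the factor of $v$ alone. Dropping the index $v$,
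\begin{equation}\label{fock}
A|\nu_1\cdots\nu_n;\xi\rangle=\sum_\nu|\nu_1\cdots\nu_n\nu;L_\nu\xi\rangle,\qquad
A^\dagger|\nu_1\cdots\nu_n;\xi\rangle=|\nu_1\cdots\nu_{n-1};L_{\nu_n}^\dagger\xi\rangle,
\end{equation}
and $A^\dagger=0$ at level zero. The matrices $L_\nu$ do not depend on the earlier layers. For given outer spins only finitely many are nonzero, and these change $|\bj|:=\sum_ej_e$ by at most $6$. All operators built below commute with $\Iso(\gamma,\gamma)$, so we may work on \eqref{tensor}.

Let ${\cal K}_\bj$ be the range of $W$ in the intertwiner space with spins $\bj$, and $P$ the projector onto it. Since $L_\nu=PL_\nu P$, the constraint $H=A+A^\dagger$ commutes with $P$ and vanishes where $P=0$. We call the sector $P=1$ non-degenerate. A \emph{vertex operator} is a family $X=(X_\bj)$ of matrices on the finite-dimensional blocks ${\cal K}_\bj$, acting on $\xi$. It is a gauge invariant function of the fluxes at $v$. By \eqref{fock},
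\begin{equation}\label{E}
A^\dagger XA={\cal E}(X):=\sum_\nu L_\nu^\dagger X_{\bj_\nu}L_\nu
\end{equation}
is again a vertex operator.

With spin one loops, some of the $L_\nu$ are positive matrices. Let $D_{ab}$ be the rotation matrices and $C_e=j_e(j_e+1)$. Up to a sign,
\[
\tr_1(h_{\alpha_p}\tau_i)=\epsilon_{iab}D_{ac}(h_{s_e})D_{cd}(h_{a_p})D_{bd}(h_{s_{e'}}).
\]
By the Wigner-Eckart theorem, the part of $D_{ac}(h_{s_e})$ which preserves $j_e$ is $J^a_e\tilde J^c_e/C_e$, where $\tilde J^c_e=J^a_eD_{ac}$ acts at the far end of the segment. Hence the spin preserving part of $O_p$ is
\[
\pm\frac{c_E}{C_eC_{e'}}\;Y\,|J_e\times J_{e'}|^2,\qquad Y=\tilde J^c_eD_{cd}(h_{a_p})\tilde J^d_{e'} .
\]
The factor $Y$ attaches the arc without changing $\xi$, and $\int dh_{a_p}Y^\dagger Y=C_eC_{e'}/3$. So the basis of layers can be chosen to contain, for each of the $n_0$ pairs $p$, an element with
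\begin{equation}\label{Lp}
L_p=|c_E|\,Wb_pW,\qquad b_p=\frac{|J_e\times J_{e'}|^2}{\sqrt{3C_eC_{e'}}}\ge0 .
\end{equation}
Let $\bar L$ be their mean and put
\[
B:=\sqrt{n_0}\,\bar L=WbW,\qquad b:=|c_E|\,n_0^{-1/2}\sum_pb_p .
\]
From $\sum_pL_pXL_p=BXB+\sum_p(L_p-\bar L)X(L_p-\bar L)$ we obtain
\begin{equation}\label{lower}
{\cal E}(X)\ge BXB\qquad\text{for all }X\ge0 .
\end{equation}

We now estimate these operators on the block where $\Delta=j^2$. The sign $\lesssim$ means $\le$ up to a factor $C(\ln\Delta)^C$, with $C$ independent of the spins. A polynomial of degree $m$ in the $J_e$, with coefficients polynomial in the holonomies, will be said to have order $m$. It changes spins by bounded amounts and has norm $O(j^m)$. The commutator of operators of orders $m$ and $m'$ has order $m+m'-1$. Put $\tilde V:=\theta(2x)V$. Then $W\tilde V=WV$, and so
\begin{equation}\label{smooth}
[WO_pW,V]=W[O_p,\tilde V]W .
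\end{equation}
For large $j$, all intermediate states in \eqref{OE} and \eqref{OL}, gauge invariant or not, have $d:=\Delta/j^2\in[\frac12,2]$ and bounded $y:=Q/j^3$. There $W=j^{-3/4}F_1(y,d)$ and $\tilde V=j^{3/2}F_2(y,d)$. The functions $F_i$ vanish for $|y|\le{\rm const}/\ln j$, so their derivatives up to fourth order are $\lesssim1$. After multiplication by a fixed cutoff function equal to one on this region, their Fourier transforms obey $\int ds\,dt\,(1+s^2+t^2)|\hat F_i(s,t)|\lesssim1$. Write $F_i=\int ds\,dt\,\hat F_i\,e^{iG}$ with $G=sy+td$, and use
\[
[Z,e^{iG}]=i\int_0^1du\;e^{iuG}[Z,G]e^{i(1-u)G}
\]
once or twice. The exponentials are unitary and preserve spins. For $Z,Z'$ of orders $m,m'$ we get
\begin{equation}
\|F_i\|\lesssim1,\qquad\|[Z,F_i]\|\lesssim j^{m-1},\qquad\|[Z',[Z,F_i]]\|\lesssim j^{m+m'-2}.
\end{equation}
Expand the commutator of $h_{s_e}^{-1}$ with \eqref{smooth} by the Leibniz rule. Each of the three terms is $\lesssim j^{-3/4}\,j^2\,j^{3/2}\,j^{-3/4}\,j^{-2}=1$. Thus $\|K^i_{e,p}\|\lesssim1$, and $\|O_\sigma\|\lesssim j^2$ for both kinds of shape. Separating the outer factors $W$ in \eqref{new}, we have
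\begin{equation}\label{upper}
{\cal E}(X)=W{\cal E}_0(WXW)W,\qquad\|{\cal E}_0(1)\|\lesssim j^4,\qquad A^\dagger A={\cal E}(1)\lesssim j,
\end{equation}
with a positive map ${\cal E}_0$. In the other direction, every term of $Q$ has the form $J_{e''}\cdot(J_e\times J_{e'})$ with $(e,e')$ one of our pairs. Therefore $\langle\xi|b\,\xi\rangle\ge{\rm const}\,\|Q\xi\|^2/j^4$. On ${\cal K}_\bj$ we have $|Q|\ge\lambda j^3/\ln\Delta$, so $PbP\gtrsim j^2$ there. In particular $B$ is positive definite, and $WB^{-1}W=(PbP)^{-1}\lesssim j^{-2}$. Now \eqref{upper} gives ${\cal E}(B^{-1})\lesssim j^2W^2\lesssim B$. The finitely many blocks of small spin only affect the constants. Hence for $\Lambda\ge3$ and a suitable $C>1$,
\begin{equation}\label{compare}
c_\Lambda\,{\cal E}(B^{-1})\le B\quad\text{on all blocks with }|\bj|\le\Lambda,\qquad c_\Lambda:=C^{-1}(\ln\Lambda)^{-C}.
\end{equation}

Property (ii) now follows. By \eqref{upper}, $A$ and $A^\dagger$ have norm $O(\Lambda)$ on states whose innermost spins satisfy $|\bj|\le\Lambda$, and each action raises $|\bj|$ by at most $6$. So for every $\psi\in{\cal D}$ there is a constant $C_\psi$ with $\|\hat H(N)^n\psi\|\le C_\psi^{n+1}n!$. By Nelson's theorem \cite{Nelson}, a symmetric operator with a dense set of such vectors is essentially self-adjoint. This applies to $\hat H(N)$ on ${\cal D}$ and to $H$ on each ${\cal F}_\bj$, and we use the same symbols for the closures. The $H_v$ act on different factors of \eqref{tensor}, so their spectral measures commute. Consequently
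\begin{equation}
e^{i\hat H(N)}e^{i\hat H(N')}=e^{i\hat H(N+N')},\qquad
\varphi\,e^{i\hat H(N)}\varphi^{-1}=e^{i\hat H(N\circ\varphi^{-1})}
\end{equation}
for all real $N,N'$ and all diffeomorphisms $\varphi$. This is the on-shell anomaly freedom required in \cite{YM}, in exponentiated form.

For the spectral analysis we restrict to the non-degenerate sector. Sorting states by their outermost layer gives ${\cal F}_\bj={\cal K}_\bj\oplus\bigoplus_\nu{\cal F}_{\bj_\nu}$. Accordingly $H$ is the direct sum of the operators $H$ on the ${\cal F}_{\bj_\nu}$, plus a finite rank coupling to ${\cal K}_\bj$ through the $L_\nu$. For $\im z>0$ let $M_\bj(z)$ be the compression of $(H-z)^{-1}$ to ${\cal K}_\bj$. Eliminating the components in the ${\cal F}_{\bj_\nu}$ gives the equation familiar from \cite{Speicher,HRS},
\begin{equation}\label{dyson}
M(z)=-\big(z+{\cal E}(M(z))\big)^{-1}.
\end{equation}
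Its imaginary part, together with \eqref{lower}, yields
\[
\im M=M^\dagger\big(\im z+{\cal E}(\im M)\big)M\ge(BM)^\dagger(\im M)(BM).
\]
Since $\im M>0$, all eigenvalues of $BM$ have modulus at most one. Hence $\tr(B\im M_\bj)\le\dim{\cal K}_\bj$ for all $z$, and vectors of level zero have spectral measures with bounded density. Now let $\psi$ lie in the singular spectral subspace. So do $\phi=(H-z)^{-1}\psi$ and $H\phi$, and all three are therefore orthogonal to level zero. It follows that the finite rank coupling annihilates $\phi$. Thus $\psi$ has the same spectral measure for the decoupled operator, and its components in the ${\cal F}_{\bj_\nu}$ are again singular. By induction $\psi$ is orthogonal to every level, so $\psi=0$. This proves (iii). In particular, a solution which is normalizable in ${\cal H}_{\rm np4}$ is degenerate at every vertex.

Group averaging requires the limit $z\to0$. Because $H$ reverses the parity of the level, $M(i\varepsilon)=ig_\varepsilon$, where $g_\varepsilon>0$ is the compression of $\varepsilon(H^2+\varepsilon^2)^{-1}$. Equation \eqref{dyson} becomes
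\begin{equation}\label{geps}
g_\varepsilon^{-1}=\varepsilon+{\cal E}(g_\varepsilon).
\end{equation}
For any positive definite solution with $\varepsilon\ge0$, \eqref{lower} shows that $S=B^{1/2}g_\varepsilon B^{1/2}$ obeys $S^{-1}\ge S$, so $S\le1$. Inserting this into \eqref{geps} gives
\begin{equation}\label{bounds}
\big(\varepsilon+{\cal E}(B^{-1})\big)^{-1}\le g_\varepsilon\le B^{-1}.
\end{equation}
There are countably many blocks, and ${\cal E}$ couples each to finitely many others. So every sequence $\varepsilon\to0$ has a subsequence along which $g_\varepsilon$ converges on all blocks to a positive definite solution of
\begin{equation}\label{g}
{\cal E}(g)=g^{-1}.
\end{equation}

This solution is unique. Let $g,g'$ be two solutions, and let $t_\Lambda\ge1$ be the least number such that $g\le t_\Lambda g'$ and $g'\le t_\Lambda g$ on all blocks with $|\bj|\le\Lambda$. By \eqref{compare} and \eqref{bounds}, both solutions lie between $c_\Lambda B^{-1}$ and $B^{-1}$ there, so $t_\Lambda\le1/c_\Lambda$. After exchanging $g$ and $g'$ if necessary, $u=g^{-1/2}g'g^{-1/2}$ has a unit eigenvector $\xi$ with eigenvalue $1/t_\Lambda$ in one of these blocks. Put $t=t_{\Lambda+6}$ and $\tilde B=g^{1/2}Bg^{1/2}$. On that block $\tilde B\ge c_\Lambda$, and
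\[
t-u^{-1}=g^{1/2}{\cal E}(tg-g')g^{1/2}\ge\tilde B(t-u)\tilde B\ge(t-1)\,\tilde B|\xi\rangle\langle\xi|\tilde B .
\]
Here \eqref{lower} applies because $tg-g'\ge0$ on all blocks that enter. The expectation value in $\xi$ gives $t-t_\Lambda\ge(t-1)c_\Lambda^2$, that is, $t_\Lambda-1\le(1-c_\Lambda^2)(t_{\Lambda+6}-1)$. After $n$ steps,
\begin{equation}\label{rate}
t_\Lambda-1\le\frac{(1-c_{\Lambda+6n}^2)^n}{c_{\Lambda+6n}} .
\end{equation}
The right side tends to zero, since $c_\Lambda$ decreases only as a power of $\ln\Lambda$. Thus $g=g'$. It follows that $g_\varepsilon\to g$ as $\varepsilon\to0$, and that $g$ is diffeomorphism covariant.

The group average can now be computed on all of ${\cal D}$. Set $U_\varepsilon=g_\varepsilon^{1/2}Ag_\varepsilon^{1/2}$. By \eqref{E} and \eqref{geps}, $U_\varepsilon^\dagger U_\varepsilon=1-\varepsilon g_\varepsilon$, so that $(1+iU_\varepsilon^\dagger)(1+iU_\varepsilon)=ig_\varepsilon^{1/2}(H-i\varepsilon)g_\varepsilon^{1/2}$. On ${\cal D}$ this gives
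\begin{equation}\label{res}
(H-i\varepsilon)^{-1}=i\,g_\varepsilon^{1/2}(1+iU_\varepsilon)^{-1}(1+iU_\varepsilon^\dagger)^{-1}g_\varepsilon^{1/2},
\end{equation}
where the inverses are geometric series. The series in $U_\varepsilon^\dagger$ terminates. For $\phi$ of a definite level, the terms of the other series are orthogonal, and
\[
\sum_n\|g_\varepsilon^{1/2}U_\varepsilon^n\phi\|^2=\frac1\varepsilon\sum_n\big(\|U_\varepsilon^n\phi\|^2-\|U_\varepsilon^{n+1}\phi\|^2\big)\le\frac{\|\phi\|^2}{\varepsilon}.
\]
So the right side of \eqref{res} produces a normalizable weak solution, which is the resolvent by essential self-adjointness. Taking the imaginary part, we find as forms on ${\cal D}$
\begin{equation}\label{rho}
\rho_\varepsilon:=\frac12\int dt\,e^{-\varepsilon|t|}e^{itH}
=g_\varepsilon^{1/2}(1+U_\varepsilon^2)^{-1}(1-U_\varepsilon U_\varepsilon^\dagger)(1+U_\varepsilon^{\dagger2})^{-1}g_\varepsilon^{1/2}.
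\end{equation}
Each matrix element is a polynomial in finitely many blocks of $g_\varepsilon^{1/2}$, and hence converges as $\varepsilon\to0$. In the limit $U=g^{1/2}Ag^{1/2}$ is an isometry, so $1-UU^\dagger$ is a projector. On the degenerate sector the group acts trivially and, as usual, we omit its infinite volume by setting $\rho_\varepsilon=g=1$ and $U=0$. Restoring the vertex labels, we obtain for all $\psi,\psi'\in{\cal D}$
\begin{equation}\label{rig}
\lim_{\varepsilon\to0}\Big\langle\psi\Big|\prod_v\rho_{v,\varepsilon}\,\psi'\Big\rangle=\langle R\psi|R\psi'\rangle,\qquad
R=\prod_v(1-U_vU_v^\dagger)\,T_v,\qquad T_v:=(1+U_v^{\dagger2})^{-1}g_v^{1/2}.
\end{equation}
Each $T_v$ is a bijection of ${\cal D}$. Since
\begin{equation}\label{normal}
g_v^{1/2}H_vg_v^{1/2}=U_v+U_v^\dagger=(1+U_v^{\dagger2})U_v,
\end{equation}
it maps $H_v{\cal D}$ onto $U_v{\cal D}$. The kernel of $\prod_v(1-U_vU_v^\dagger)$ in ${\cal D}$ is $\sum_vU_v{\cal D}$. So the null space of \eqref{rig} is exactly $\sum_vH_v{\cal D}$, which proves (iv).

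The solutions themselves take a simple form. By \eqref{E} and \eqref{g}, the symmetric constraint factors through the non-symmetric one,
\begin{equation}\label{factor}
H_v=A_v^\dagger\big(1+(g_vA_v)^2\big).
\end{equation}
On formal series of spin networks, that is, on the algebraic antidual of ${\cal D}$, the second factor is invertible because $A_v$ raises the level. Hence the general solution of $\hat H(N)\Psi=0$ for all $N$ is
\begin{equation}\label{sol}
\Psi_\chi=\prod_v\sum_{n=0}^\infty(-1)^n(g_vA_v)^{2n}\,\chi,\qquad A_v^\dagger\chi=0\ \text{ for all }v .
\end{equation}
The group average of $\psi\in{\cal D}$ is $R^\dagger R\psi=\Psi_\chi$ with $\chi=\prod_vg_v^{1/2}R\psi$. Every $\chi\in{\cal D}$ annihilated by all $A_v^\dagger$ arises in this way, and \eqref{rig} becomes
\begin{equation}\label{phys}
\langle\Psi_\chi|\Psi_{\chi'}\rangle_{\rm phys}=\Big\langle\chi\Big|\prod_vg_v^{-1}\,\chi'\Big\rangle .
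\end{equation}
For example, every nonzero state on a root is an admissible $\chi$, whatever its volume. It remains to average over the diffeomorphisms that move $V_{\rm np4}$, as in \cite{LS}. They act transitively on sets of $n$ points, and the stabilizer of such a set acts on its sector through the permutation group. Since \eqref{sol} and \eqref{phys} are covariant, the physical Hilbert space is obtained by choosing one set for each $n$, keeping the permutation invariant $\chi$, and completing in \eqref{phys}.

Finally, the construction can be tested on finite truncations. Drop all blocks with $|\bj|>\Lambda'$. The argument leading to \eqref{bounds} still applies and gives a solution $g'$ of a finite matrix equation, which coincides with \eqref{g} for $|\bj|\le\Lambda'-6$. So \eqref{rate} bounds its relative deviation from $g$ on the blocks $|\bj|\le\Lambda$ whenever $\Lambda+6n\le\Lambda'$. The smallest case is the Euclidean term at a tetrahedral four-valent vertex with $\Lambda'=2$, where all spins are $\frac12$. There $V$ is a number, and we take $\lambda$ so small that $\theta=1$. Each $b_p$ has the eigenvalues $1/\sqrt3$ and $1/(3\sqrt3)$. The permutations of the edges act irreducibly, so the sums over the twelve pairs are $\sum_pb_p=8/\sqrt3$ and $\sum_pb_p^2=20/9$. In units of $V/|c_E|$ we find $g'=3/\sqrt{20}$, between the bounds $\frac35$ and $\frac34$ given by \eqref{bounds}.

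In summary, a vertex-creating Lorentzian Hamiltonian constraint has been carried through Dirac quantization on arbitrary graphs. It is essentially self-adjoint and generates an Abelian unitary group on which the diffeomorphisms act covariantly. By \eqref{normal}, a flux dependent rescaling of the lapse turns it into a shift operator plus its adjoint. This leads to the general solution \eqref{sol} and the physical inner product \eqref{phys}. Two additions to the operator of \cite{YM} were essential. One is the set of marks, which is a choice of regularization. The other is the finite $\lambda$, which assigns nearly degenerate vertices to the trivially solved sector. We have not proved essential self-adjointness or the uniqueness of $g$ at $\lambda=0$. As in \cite{YM}, the algebra is anomaly-free on shell. Its nontrivial off-shell representation, achieved for Euclidean gravity in \cite{Varadarajan}, and the semiclassical content of the physical states are not addressed here.

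\end{document}
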